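\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\DeclareMathOperator{\G}{G}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\EP}{EP}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\sr}{sr}
\DeclareMathOperator{\asr}{asr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\rA}{\mathsf A}\newcommand{\rB}{\mathsf B}
\newcommand{\rC}{\mathsf C}\newcommand{\rD}{\mathsf D}
\newcommand{\rE}{\mathsf E}\newcommand{\rF}{\mathsf F}
\newcommand{\rG}{\mathsf G}
\newcommand{\bG}{\mathbf G}\newcommand{\bP}{\mathbf P}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\CC}{\mathbb C}
\renewcommand{\le}{\leqslant}\renewcommand{\ge}{\geqslant}

\title[The range of relative Dennis--Vaserstein decompositions]{The exact range of relative Dennis--Vaserstein decompositions of Chevalley groups}
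\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the relative Dennis--Vaserstein decomposition for every Chevalley group and every pair of standard parabolic subgroups, provided that the stable rank of the ideal is at most the distance $d$ between the corresponding sets of nodes of the Dynkin diagram. The bound is optimal in every case. The decomposition never holds in stable rank $d+2$ or more, while in stable rank $d+1$ it holds for some rings and fails for others.
\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the factorization of an elementary Chevalley group over a commutative ring into two parabolic subgroups and a unipotent subgroup between them. Factorizations of this kind are named after Dennis and Vaserstein. They underlie the proofs of injective stability for $\K_1$ and of surjective stability for $\K_2$ (see~\cite{ST,St78}).

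For the relative elementary group $\E(\Phi,R,I)$ such a factorization was obtained by S.~Sinchuk and A.~Smolensky~\cite[Theorem~1]{SS}. Their theorem concerns two endnodes of the Dynkin diagram at distance $d$ and assumes that $\sr(I)\le d$. It excludes $\rE_8$ and the pair $\{1,2\}$ in $\rE_6,\rE_7$. For the pair $\{1,\ell\}$ in $\rE_6,\rE_7$ it requires the same bound on the absolute stable rank $\asr(I)\ge\sr(I)$. In the absolute case $I=R$, certain pairs of endnodes were treated by M.~Stein~\cite[Theorems~2.5 and~4.1]{St78}, and the pair $\{1,\ell\}$ in $\rE_6,\rE_7,\rE_8$ by Sinchuk~\cite[Proposition~3.1]{Si13}, again under a bound on $\asr(R)$. N.~Vavilov and Sinchuk~\cite{VS10,VS12} considered arbitrary pairs of maximal parabolic subgroups in the classical groups.

Our first result removes all these restrictions. For nonempty sets of nodes $J,K$ let $\dist(J,K)$ be the least distance on the Dynkin diagram between a node of $J$ and a node of $K$.

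\begin{thm}\label{thm:main}
Let $\Phi$ be a reduced irreducible root system, let $J,K$ be disjoint nonempty sets of nodes of its Dynkin diagram, and put $d=\dist(J,K)$. If $I$ is an ideal of a commutative ring $R$ and $\sr(I)\le d$, then
\begin{equation}\label{eq:DV}
\E(\Phi,R,I)=\EP_J(R,I)\cdot\U(\Sigma_J^-\cap\Sigma_K^-,I)\cdot\EP_K(R,I).
\end{equation}
The corresponding decomposition holds already in the Steinberg group.
\end{thm}

The notation agrees with~\cite{SS} and is recalled in sections~\ref{sec:prelim} and~\ref{sec:stab}. Our second result describes what happens for all remaining values of the stable rank. In particular, the bound of Theorem~\ref{thm:main} cannot be raised for any triple $(\Phi,J,K)$. We write $C(X)$ for the ring of continuous complex-valued functions on $X$.

\begin{thm}\label{thm:sharp}
Let $\Phi$, $J$, $K$ and $d$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
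\item If $\sr(I)\ge d+2$, then \eqref{eq:DV} is false.
\item The rings $C(S^{2d})$ and $C(S^{2d+1})$ have stable rank $d+1$. For $I=R$ the equality~\eqref{eq:DV} is true over the first of them and false over the second.
\end{enumerate}
\end{thm}

As an application we obtain in Theorem~\ref{thm:K1} a relative version of the prestabilization theorem~\cite[Theorem~1.2]{Si13}, as asked for in~\cite[\S4]{Si13}. It holds for any two nodes and involves only the ordinary stable rank.

The proof of Theorem~\ref{thm:main} uses Stein's reduction in the relative form given to it in~\cite{SS}. Two further ingredients make the general case accessible. Proposition~\ref{prop:gen} replaces the analysis of individual root subgroups in~\cite{SS} by a single generation statement. Proposition~\ref{prop:red} avoids the absolute stable rank in type $\rD$ by working with the elementary orbit instead of all unimodular columns.

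\section{Preliminaries}\label{sec:prelim}
All rings are commutative and unital. We write $x^y=y^{-1}xy$ and $[x,y]=xyx^{-1}y^{-1}$. The standard facts on Chevalley and Steinberg groups used below can be found in~\cite{St71,VP}.

\subsection{Steinberg groups and their subgroups}
Let $\Phi$ be a reduced root system with simple roots $\alpha_1,\ldots,\alpha_\ell$, numbered as in Bourbaki. Put $\langle\alpha,\beta\rangle=2(\alpha,\beta)/(\beta,\beta)$ and let $\sigma_\alpha$ be the reflection in $\alpha$. For a set of nodes $J$ let $\Delta_J$ be the subsystem spanned by the $\alpha_i$ with $i\notin J$. Put $\Delta_J^\pm=\Delta_J\cap\Phi^\pm$ and $\Sigma_J^\pm=\Phi^\pm\setminus\Delta_J$. Braces are dropped in subscripts.

Let $\bG=\G(\Phi,-)$ be the simply connected Chevalley group scheme, and let $\bP_s$ be its standard parabolic subgroup scheme with roots $\Delta_s\cup\Sigma_s^+$. The Steinberg group $\St(\Phi,R)$ is generated by the symbols $x_\alpha(\xi)$, $\alpha\in\Phi$, $\xi\in R$, subject to additivity in $\xi$ and the Chevalley commutator formula. We add no relations for components of rank one. Let $\varphi\colon\St(\Phi,R)\to\G(\Phi,R)$ be the natural map; its image is $\E(\Phi,R)$.

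For an ideal $I$ put $X_\alpha(I)=\{x_\alpha(\xi)\mid\xi\in I\}$. We denote by $\St(\Phi,R,I)$ the normal closure of all $X_\alpha(I)$, that is, the kernel of $\St(\Phi,R)\to\St(\Phi,R/I)$. For a closed set of roots $\Sigma$ with $\Sigma\cap-\Sigma=\varnothing$ let $\U(\Sigma,I)$ be the subgroup generated by the $X_\alpha(I)$, $\alpha\in\Sigma$. Its elements are uniquely written as products $\prod_{\alpha\in\Sigma}x_\alpha(\xi_\alpha)$, $\xi_\alpha\in I$, in any fixed order. The map $\varphi$ is injective on this subgroup, and we identify it with its image. In particular,
\begin{equation}\label{eq:level}
\U(\Sigma,R)\cap\St(\Phi,R,I)=\U(\Sigma,I).
\end{equation}

Fix $R$ and $I$. For a subsystem $\Delta$ cut out of $\Phi$ by a linear subspace let $L(\Delta)$ be the image of $\St(\Delta,R,I)$ in $\St(\Phi,R)$. Put
\begin{gather*}
U^\pm=\U(\Phi^\pm,I),\qquad U_J^\pm=\U(\Sigma_J^\pm,I),\qquad L_J=L(\Delta_J),\qquad P_J=L_JU_J^+,\\
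Z_\alpha=L(\{\pm\alpha\}),\qquad N_i^\pm=\U(\Phi^\pm\setminus\{\pm\alpha_i\},I).
\end{gather*}
The groups in~\eqref{eq:DV} are $\E(\Phi,R,I)=\varphi(\St(\Phi,R,I))$ and $\EP_J(R,I)=\varphi(P_J)$.

For $\alpha\in\Delta_J$ the group $X_\alpha(R)$ normalizes $U_J^\pm$, $L_J$ and $P_J$. In particular, $X_{\alpha_i}(R)$ and $X_{-\alpha_i}(R)$ normalize both $N_i^+$ and $N_i^-$. It follows that
\begin{equation}\label{eq:levi}
U^+U^-=U_J^+U_J^-\cdot\U(\Delta_J^+,I)\U(\Delta_J^-,I)=N_i^+N_i^-\cdot X_{\alpha_i}(I)X_{-\alpha_i}(I).
\end{equation}

\begin{lemma}[cf.~{\cite[\S4.1]{SS}}]\label{lem:normal}
Let $\Phi$ be irreducible of rank at least $2$. Suppose that a subset $A\subseteq\St(\Phi,R,I)$ contains $1$, satisfies $U^+A=A$ and is normalized by all $X_{\pm\alpha_i}(R)$. Then $A=\St(\Phi,R,I)$.
\end{lemma}
\begin{proof}
Conjugation by $w_\alpha=x_\alpha(1)x_{-\alpha}(-1)x_\alpha(1)$ sends $x_\beta(\xi)$ to $x_{\sigma_\alpha\beta}(\pm\xi)$. Hence the $X_{\pm\alpha_i}(R)$ generate $\St(\Phi,R)$, and $\St(\Phi,R,I)$ is the normal closure of $U^+$. The subgroup $\{g\mid gA=A\}$ is normal and contains $U^+$, so it contains $\St(\Phi,R,I)$.
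\end{proof}

\subsection{Generation of the relative group}
In this subsection $\Phi\ne\rG_2$ is irreducible of rank at least $2$. Every root $\alpha$ lies in a plane meeting $\Phi$ in a system $\Psi$ of type $\rA_2$ or $\rB_2$. If $\gamma,\delta$ is a basis of $\Psi$ with $|\gamma|\le|\delta|$, then
\begin{equation}\label{eq:comm}
[x_\gamma(\xi),x_\delta(\eta)]=x_{\gamma+\delta}(\pm\xi\eta)\,x_{2\gamma+\delta}(\pm\xi^2\eta),
\end{equation}
where the last factor is absent in type $\rA_2$. Any root of $\Psi$ equals $\gamma+\delta$ or $2\gamma+\delta$ for a suitable basis. Taking $\xi=b$ and $\eta\in bR$, we obtain for every $b\in R$
\begin{equation}\label{eq:cube}
X_{\pm\alpha}(b^3R)\subseteq\big\langle X_\beta(bR)\ \big|\ \beta\in\Psi\setminus\{\pm\alpha\}\big\rangle .
\end{equation}
The next lemma is a weak form of a result of J.~Tits~\cite{Ti}.

\begin{lemma}\label{lem:tits}
The group $\St(\Phi,R,b^3R)$ is contained in $\langle X_\beta(bR)\mid\beta\in\Phi\rangle$.
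\end{lemma}
\begin{proof}
Take $I=b^3R$. Let $z\in Z_\alpha$ and $\beta\ne\pm\alpha$. The element $z$ normalizes $\U(\Sigma,R)$ for $\Sigma=\Phi\cap(\mathbb R\alpha+\mathbb R_{>0}\beta)$, so $[x_\beta(\xi),z]\in\U(\Sigma,I)$ by~\eqref{eq:level}. Thus the groups $Z_\alpha$, $\alpha\in\Phi$, generate a normal subgroup, which must be $\St(\Phi,R,I)$. The right-hand side of~\eqref{eq:cube} is normalized by $X_{\pm\alpha}(R)$ and therefore contains $Z_\alpha$.
\end{proof}

\begin{prop}\label{prop:gen}
Let $H$ be the subgroup generated by $U^+$ and $Z_{\alpha_1},\ldots,Z_{\alpha_\ell}$. Then $\St(\Phi,R,I)=H\cdot U^-$.
\end{prop}
\begin{proof}
\textsc{Step 1.} Let $a\in I$ and $\beta\in\Phi^+$. We show by induction on the height of $\beta$ that $X_{-\beta}(a^nR)\subseteq H$ for some $n\ge1$. This is clear if $\beta$ is simple. Otherwise choose a simple root $\alpha$ with $(\alpha,\beta)>0$. Let $\Psi$ be the set of roots in the plane of $\alpha$ and $\beta$, and let $\gamma,\delta$ be the basis of $\Psi$ determined by $\Psi\cap\Phi^+$, with $|\gamma|\le|\delta|$. Since $\alpha$ belongs to this basis, $\beta$ does not. So $\gamma$ and $\delta$ have smaller height than $\beta$, and $H$ contains $X_{-\gamma}(bR)$ and $X_{-\delta}(bR)$ for some positive power $b$ of $a$. By~\eqref{eq:comm},
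\[
y(\eta)=x_{-\gamma-\delta}(\pm b\eta)\,x_{-2\gamma-\delta}(\pm b^2\eta)\in H\qquad\text{for all }\eta\in bR.
\]
This settles type $\rA_2$. In type $\rB_2$ the root subgroups of $-\delta$, $-\gamma-\delta$ and $-2\gamma-\delta$ commute, and
\[
[x_\gamma(b),y(\eta)]\in x_{-\gamma-\delta}(\pm b^3\eta)\,X_{-\delta}(bR).
\]
Hence $X_{-\gamma-\delta}(b^4R)\subseteq H$. The elements $y(\eta)$ with $\eta\in b^3R$ now give $X_{-2\gamma-\delta}(b^5R)\subseteq H$.

\textsc{Step 2.} By Step~1 and Lemma~\ref{lem:tits}, $H$ contains $\St(\Phi,R,I')$ for an ideal $I'\subseteq I$ containing a power of every element of $I$. We may pass to $R/I'$ and so assume that $1+I\subseteq R^*$. It remains to prove a Gauss decomposition.

Let $h_{\alpha_i}(\varepsilon)$ denote the usual semisimple root elements of $\G(\Phi,R)$. Let $T_i$ be the group of all $\tau\in Z_{\alpha_i}$ such that $\varphi(\tau)=h_{\alpha_i}(\varepsilon)$ for some $\varepsilon\in1+I$. The diagonal entries of a matrix in the congruence subgroup $\SL(2,R,I)$ are invertible, whence
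\[
Z_{\alpha_i}=X_{\alpha_i}(I)\,T_i\,X_{-\alpha_i}(I).
\]
Conjugation by $\tau\in T_i$ coincides with the automorphism $x_\beta(\xi)\mapsto x_\beta(\varepsilon^{\langle\beta,\alpha_i\rangle}\xi)$ of $\St(\Phi,R)$. Indeed, the two agree for $\beta\ne\pm\alpha_i$, because $\tau$ normalizes the groups $\U(\Phi^\pm\setminus\{\pm\alpha_i\},R)$, on which $\varphi$ is injective. These root elements generate $\St(\Phi,R)$ by~\eqref{eq:cube} with $b=1$.

Put $T=\langle T_1,\ldots,T_\ell\rangle\subseteq H$ and $A=TU^+U^-$. Then $U^+A=A$, and by~\eqref{eq:levi} we have $A=TZ_{\alpha_i}N_i^+N_i^-$ for each $i$. An element $h\in X_{\pm\alpha_i}(R)$ normalizes the last three factors, and $T^h\subseteq TX_{\pm\alpha_i}(I)$. So $h$ normalizes $A$. Lemma~\ref{lem:normal} gives $\St(\Phi,R,I)=A\subseteq HU^-$.
\end{proof}

\section{Stability conditions}\label{sec:stab}
\subsection{Relative stable rank}
An \emph{$I$-frame} of size $n\times k$ is a left invertible matrix over $R$ congruent modulo $I$ to the first $k$ columns of the identity matrix. For $k=1$ it is called an \emph{$I$-unimodular column}. From now on $I^m$ denotes the set of columns of height $m$ with entries in $I$.

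The \emph{stable rank} $\sr(I)$ is the least $m\ge1$ with the following property, or $\infty$ if there is none: for every $I$-unimodular column $\binom ab$ with $a\in R^m$, $b\in R$, there is $c\in I^m$ such that $a+cb$ is unimodular. We use two results of L.~Vaserstein. This property holds for all $m\ge\sr(I)$ \cite[Theorem~1]{Va71}, and the relative elementary group $\E(n,R,I)$ acts transitively on $I$-unimodular columns of height $n>\sr(I)$ \cite[Theorem~2.3]{Va69}.

The following is a relative form of Vaserstein's stable range condition for rectangular matrices (cf.~\cite{Va71}).

\begin{lemma}\label{lem:frames}
Let $k\le t\le n$ and $\sr(I)\le t-k+1$. For every $I$-frame $v$ of size $n\times k$ there are an upper unitriangular matrix $x$ and a lower unitriangular matrix $y$, both congruent to $1$ modulo $I$, such that the last $n-t$ rows of $yxv$ vanish.
\end{lemma}
\begin{proof}
Suppose that $n>t$, so that $\sr(I)\le n-k$. Applying transitivity to the columns of $v$ one after another, we find $g\in\E(n,R,I)$ whose first $k$ columns form $v$. Split the last row $f=(f',f'')$ of $g$ and the last column $w=\binom{w'}{w''}$ of $g^{-1}$ into blocks of sizes $k$ and $n-k$. Since $fw=1$, the column $\binom{w''}{f'w'}$ is $I$-unimodular up to a permutation of the entries of $w''$. Choose $c\in I^{n-k}$ such that $w''+cf'w'$ is unimodular, and put
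\[
u=\begin{pmatrix}(1-f''c)\,w'\\ w''+cf'w'\end{pmatrix}.
\]
Then $fu=1$ and $u\equiv e_n\pmod I$. Hence $xgu=e_n$ for an upper unitriangular $x\equiv1\pmod I$. The matrix with columns $e_1,\ldots,e_k,u$ is left invertible. Multiplying it by $xg$, we see that $(xv\mid e_n)$ is left invertible. This means that the first $n-1$ rows of $xv$ form an $I$-frame.

Repeating this step, we obtain $xv=\binom{v'}{v''}$ with an $I$-frame $v'$ of size $t\times k$. The entries of $v''$ lie in $I$. If $qv'=1$, we can take $y=\left(\begin{smallmatrix}1&0\\-v''q&1\end{smallmatrix}\right)$.
\end{proof}

\subsection{Action of unipotent subgroups}
Let $s,t$ be nodes, possibly equal. Call $b\in\St(\Phi,R,I)$ \emph{$(t,s)$-reduced} if for every maximal ideal $\mathfrak m$ of $R$ the image of $b$ in $\G(\Phi,R_{\mathfrak m})$ lies in $\E(\Delta_t,R_{\mathfrak m})\cdot\bP_s(R_{\mathfrak m})$.

\begin{prop}\label{prop:red}
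Assume that $\sr(I)\le\dist(t,s)+1$ and that one of the following holds:
\begin{enumerate}
\item $\Phi=\rA_n$;
\item $\Phi=\rC_n$, $t=n$ and $s=1$;
\item $\Phi=\rD_n$, $n\ge4$, $t=n$ and $s\le n-2$.
\end{enumerate}
Then every $g\in\St(\Phi,R,I)$ lies in $U^+U^-b$ for some $(t,s)$-reduced element $b$.
\end{prop}
\begin{proof}
In type $\rA_n$ we may reverse the numbering and assume that $s\le t$. Consider the natural representation, with basis $e_1,\ldots,e_{n+1}$ or $e_{\pm1},\ldots,e_{\pm n}$. Let $M$ be the span of $e_1,\ldots,e_t$ and put $e=(e_1,\ldots,e_s)$. It suffices to show that $ge\in U^+U^-v$ for a frame $v$ with columns in $M$. Indeed, $\bP_s$ is the stabilizer of the span of $e$, while $\E(\Delta_t,R_{\mathfrak m})$ acts on $M_{\mathfrak m}$ as $\SL(t,R_{\mathfrak m})$, hence transitively on its direct summands of rank $s$.

\textsc{Case $\Phi=\rA_n$.} Apply Lemma~\ref{lem:frames} with $k=s$.

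\textsc{Case $\Phi=\rC_n$.} We recall the argument of~\cite[\S3.3]{SS}. For $u\in R^n$ and $c\in I^n$ the symmetric matrix
\[
a=u_j(ce_j^{\mathsf T}+e_jc^{\mathsf T})-(c^{\mathsf T}u)\,e_je_j^{\mathsf T}
\]
satisfies $au=u_j^2c$. So every element of $\sum_ju_j^2I^n$ has the form $au$ with $a$ symmetric over $I$. Split $ge$ into the halves $v_+=(v_j)$ and $v_-=(v_{-j})$. The groups $U_n^\pm$ act by $v_\pm\mapsto v_\pm+av_\mp$ with such matrices $a$. The column with entries $v_1,\ldots,v_n,v_{-1}^2,\ldots,v_{-n}^2$ is $I$-unimodular and $\sr(I)\le n$. Thus an element of $U_n^+$ makes $v_+$ unimodular. After that $\sum_{j=1}^nv_j^2I^n=I^n$, so an element of $U_n^-$ makes $v_-$ zero.

\textsc{Case $\Phi=\rD_n$.} Here $\sr(I)\le n-s$. We use a variant of Tavgen's rank reduction~\cite{Ta}. Let $M_0$ be the span of $e_1,\ldots,e_{n-1}$. Denote by $\mathcal F_0$, $\mathcal F_n$ and $\mathcal F_{n-1}$ the sets of $I$-frames with $s$ columns lying in $M_0$, in $M=M_0+Re_n$ and in $M_0+Re_{-n}$, respectively. The last two modules are the natural representations of the subsystems $\Delta_n$ and $\Delta_{n-1}$, both of type $\rA_{n-1}$. Lemma~\ref{lem:frames}, used to annihilate one row, gives
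\[
\mathcal F_j=\U(\Delta_j^+,I)\U(\Delta_j^-,I)\,\mathcal F_0,\qquad j=n-1,\,n.
\]
By~\eqref{eq:levi} the set $O=U^+U^-\mathcal F_0$ therefore equals $U_j^+U_j^-\mathcal F_j$ for both values of $j$. Since $L_j$ preserves $\mathcal F_j$, the set $O$ is stable under $P_{n-1}$ and $P_n$. Hence it is stable under the group $H$ of Proposition~\ref{prop:gen}, and $ge\in HU^-e\subseteq O$.
\end{proof}

\section{Relative parabolic factorizations}
For nonempty sets of nodes $J,K$ put $A_{JK}=P_JU^-P_K$. The Levi decomposition gives
\begin{equation}\label{eq:A}
A_{JK}=U^+U^-L_JP_K=U_J^+U_J^-L_JP_K=P_J\cdot\U(\Sigma_J^-\cap\Sigma_K^-,I)\cdot P_K .
\end{equation}
Note that $A_{JK}^{-1}=A_{KJ}$, and that $A_{JK}\subseteq A_{rs}$ for $r\in J$, $s\in K$. The Steinberg group form of Theorem~\ref{thm:main} is the equality $\St(\Phi,R,I)=A_{JK}$, and \eqref{eq:DV} is its image under $\varphi$.

\subsection{Reduction to a pair of nodes}
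We regard nodes in different components of a diagram as being at infinite distance.

\begin{lemma}\label{lem:nodes}
Fix $R$, $I$ and $d\ge1$. Suppose that $\St(\Phi,R,I)=A_{rs}$ whenever $\Phi$ is irreducible and $\dist(r,s)\ge d$. Then $\St(\Phi,R,I)=A_{JK}$ for all $\Phi$, $J$, $K$ with $\dist(J,K)\ge d$. The same implication holds for the images of these equalities under $\varphi$.
\end{lemma}
\begin{proof}
We use induction on $|J|+|K|$. For two single nodes the claim follows from the hypothesis, since the groups are direct products over the components of $\Phi$. Otherwise we may assume by symmetry that $J=J'\sqcup J''$ with both parts nonempty. Apply the induction hypothesis to $(\Phi,J',K)$ and to $(\Delta_{J'},J'',K)$:
\[
\St(\Phi,R,I)=U_{J'}^+U_{J'}^-L_{J'}P_K,\qquad L_{J'}\subseteq\U(\Delta_{J'}^+,I)\U(\Delta_{J'}^-,I)L_JP_K .
\]
Now use \eqref{eq:levi} and \eqref{eq:A}. The proof for elementary groups is identical.
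\end{proof}

\begin{lemma}\label{lem:order}
Any two distinct nodes of a connected Dynkin diagram can be named $r,s$ so that the following holds. If $\Psi$ is the component of $\Delta_r$ containing $\alpha_s$ and $t$ is the unique node of $\Psi$ adjacent to $r$, then $(\Psi,t,s)$ is, after renumbering, one of the triples listed in Proposition~\ref{prop:red}.
\end{lemma}
\begin{proof}
For the classical systems and $\rG_2$ take $r>s$; then $\Psi$ has type $\rA$. We also get type $\rA$ if $r\in\{2,3\}$ in $\rF_4$, if $r\in\{2,3,4,5\}$ in $\rE_\ell$, or if $6\le r<s$ in $\rE_\ell$. In the remaining cases take $r=1$. In $\rF_4$ we then have $s=4$, and the triple is $(\rC_3,3,1)$. In $\rE_\ell$ we have $s\ge6$, and the triple is $(\rD_{\ell-1},\ell-1,\ell+1-s)$.
\end{proof}

\subsection{Relative Dennis--Vaserstein decompositions}
The last part of the next proof is Stein's reduction (cf.~\cite[Theorem~2.5]{St78}, \cite[\S4.2]{SS}).

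\begin{lemma}\label{lem:stein}
Let $r,s$ be as in Lemma~\ref{lem:order} and assume that $\sr(I)\le\dist(r,s)$. Then $X_{\alpha_r}(R)$ and $X_{-\alpha_r}(R)$ normalize $A_{rs}$.
\end{lemma}
\begin{proof}
Put $\Theta=\Sigma_r^-\cap\Delta_s$ and
\[
B=\{b\in L_r\mid X_{-\alpha_r}(R)^b\subseteq\U(\Theta,R)\}.
\]
We first check that the image $b\in L_r$ of a $(t,s)$-reduced element of $\St(\Psi,R,I)$ belongs to $B$. Let $h\in X_{-\alpha_r}(R)$, so that $h^b\in\U(\Sigma_r^-,R)$. Over $R_{\mathfrak m}$ we have $\varphi(b)=lp$ with $l\in\E(\Psi\cap\Delta_t,R_{\mathfrak m})$ and $p\in\bP_s(R_{\mathfrak m})$. No node of $\Psi\cap\Delta_t$ is adjacent to $r$, so $l$ commutes with $\varphi(h)$. Thus the image of $h^b$ equals $\varphi(h)^p$ and lies in
\[
\bP_s(R_{\mathfrak m})\cap\U(\Sigma_r^-,R_{\mathfrak m})=\U(\Theta,R_{\mathfrak m}).
\]
The coordinates of $h^b$ outside $\Theta$ vanish in every $R_{\mathfrak m}$, hence in $R$, as required.

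We have $L_r=L(\Psi)L(\Delta_r\setminus\Psi)$, and the second factor normalizes $\U(\Theta,R)$. Since $\dist(r,s)=\dist(t,s)+1$, Proposition~\ref{prop:red} shows that $L_r=\U(\Delta_r^+,I)\U(\Delta_r^-,I)B$. By \eqref{eq:levi} and~\eqref{eq:A},
\[
A_{rs}=U^+U^-BP_s=N_r^+N_r^-\,X_{\alpha_r}(I)X_{-\alpha_r}(I)\,BP_s .
\]
Let $b\in B$ and $h\in X_{\pm\alpha_r}(R)$. According to the sign, $h$ and $h^b$ both lie in $\U(\Sigma_r^+,R)$ or both lie in $\U(\Theta,R)$. By~\eqref{eq:level} each of these groups meets $\St(\Phi,R,I)$ inside $P_s$. Hence $X_{\pm\alpha_r}(I)^b\subseteq P_s$, so that
\[
A_{rs}=N_r^+N_r^-BP_s.
\]
For the same reason $hbh^{-1}=b\cdot h^bh^{-1}\in bP_s$. As $h$ normalizes $N_r^\pm$ and $P_s$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:nodes} it suffices to prove that $A=A_{rs}$ equals $\St(\Phi,R,I)$ when $\Phi$ is irreducible and $\sr(I)\le\dist(r,s)$. Since $A_{sr}=A^{-1}$, we may order the nodes as in Lemma~\ref{lem:order}.

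\textsc{Case $\Phi=\rG_2$.} Both orderings give $\Psi=\rA_1$, so Lemma~\ref{lem:stein} applies to $A$ and to $A^{-1}$. Thus $A$ satisfies the assumptions of Lemma~\ref{lem:normal}.

\textsc{Case $\Phi\ne\rG_2$.} The set $A$ is stable under left multiplication by $P_r$, which contains $U^+$ and all $Z_{\alpha_i}$ with $i\ne r$. An element $z\in Z_{\alpha_r}$ normalizes $A$ by Lemma~\ref{lem:stein} and lies in $P_s$, so $zA=Az=A$. Hence $HA=A$, and Proposition~\ref{prop:gen} gives $\St(\Phi,R,I)=HU^-\subseteq A$.
\end{proof}

\section{Optimality of the stability condition}
Choose $r\in J$ and $s\in K$ with $\dist(r,s)=d$. The equality~\eqref{eq:DV} implies
\begin{equation}\label{eq:rs}
\E(\Phi,R,I)=\varphi(A_{rs}).
\end{equation}
This condition is symmetric in $r$ and $s$, so we may assume that $|\alpha_s|\le|\alpha_r|$. Let $\beta_0=\alpha_s,\beta_1,\ldots,\beta_d=\alpha_r$ be the simple roots along the path from $s$ to $r$. Their lengths do not decrease, so $\langle\beta_{j-1},\beta_j\rangle=-1$ for $1\le j\le d$.

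\subsection{Stable rank at least $d+2$}\label{sec:conv}
Let $V$ be the Weyl module over $\ZZ$ whose highest weight $\lambda_0$ is the fundamental weight $\varpi_s$, and let $e_0$ be its highest weight vector. For $0\le j\le d$ put $\lambda_{j+1}=\lambda_j-\beta_j$. Then $\langle\lambda_j,\beta_j\rangle=1$, so $e_{j+1}=w_{\beta_j}e_j$ generates the weight space of $\lambda_{j+1}$. Let $M$ be the span of $e_0,\ldots,e_{d+1}$.

For $i>j$ we have $\langle\lambda_j,\beta_i\rangle=0$ and $\lambda_j+\beta_i$ is not a weight, so $\lambda_j-\beta_i$ is not a weight either. Descending from $\lambda_0$, we see that $\lambda_0,\ldots,\lambda_{d+1}$ are the only weights $\mu\ge\lambda_{d+1}$. Hence for any ring $S$ the group $\U(\Phi^+,S)$ preserves $M\otimes S$ and acts on it by upper unitriangular matrices. All such matrices occur, since $x_{\beta_j}(\xi)$ acts as the transvection $e_{j+1}\mapsto e_{j+1}\pm\xi e_j$. In particular,
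\begin{equation}\label{eq:last}
a_0e_0+\dots+a_de_d+e_{d+1}\in\E(\Phi,S)\,e_0\qquad\text{for all }a_0,\ldots,a_d\in S.
\end{equation}

The orbit map of $e_0$ identifies $\bG/\bP_s$ with a closed subscheme of the scheme $\mathbb P(V)$ of lines in $V$. The open part of $\bG/\bP_s$ on which the $e_0$-coordinate is invertible is the big cell, and $\U(\Sigma_s^-,-)$ acts simply transitively on it (see~\cite[II.1.10, II.8.5]{Ja}). By~\eqref{eq:last}, $\bG/\bP_s$ contains a nonempty open subscheme of the integral scheme $\mathbb P(M)$. So it contains $\mathbb P(M)$.

The next lemma is proved by the familiar Quillen--Suslin device of clearing denominators.

\begin{lemma}\label{lem:dilate}
There is $n\ge1$ with the following property. For any ring $S$, any $v=\sum_{i=0}^da_ie_i+be_{d+1}\in M\otimes S$, any $f\in S$ and $0\le j\le d$, one has $v+a_j^nfe_{d+1}\in\E(\Phi,S)\,v$.
\end{lemma}
\begin{proof}
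It suffices to treat the polynomial ring $S=\ZZ[a_0,\ldots,a_d,b,f]$. Put $S'=S[a_j^{-1}]$ and $\Sigma=\sigma_{\beta_{j-1}}\cdots\sigma_{\beta_0}\Sigma_s^-$. The vector $v+fe_{d+1}$ defines an $S'$-point of $\bG/\bP_s$ with invertible $e_j$-coordinate. This point lies in a translate of the big cell, so
\[
v+fe_{d+1}=a_j\,u(f)\,e_j\qquad\text{for some }u(f)\in\U(\Sigma,S').
\]
The element $g(f)=u(f)u(0)^{-1}$ sends $v$ to $v+fe_{d+1}$, and its coordinates lie in $fS'$. For all large $n$ we therefore have $g(a_j^nf)\in\U(\Sigma,S)$. Since $S$ embeds in $S'$, this element acts on $v$ as required.
\end{proof}

Let $V'$ be the sum of the weight spaces of $V$ whose weights lie in $\lambda_0+\ZZ\Delta_r$. It is stable under $\G(\Delta_r,-)$, and the elements of $\U(\Sigma_r^-,R)$ do not change the $V'$-component of a vector.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(1)]
We show that \eqref{eq:rs} implies $\sr(I)\le d+1$. Let $\binom ab$ be an $I$-unimodular column with $a=(a_0,\ldots,a_d)^{\mathsf T}$. Let $S=\ZZ\oplus I$ be the ring obtained from $I$ by adjoining a unit. Lift the column along $S\to R$ so that $a_0-1$ and the other entries lie in $I$. The ideal of $S$ generated by the lifted entries contains $I$ and $a_0$, so it equals $S$. Thus $by+\sum_ja_j^nf_j=1$ for some $y,f_j\in S$. Put
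\[
v=a_0e_0+\dots+a_de_d+by\,e_{d+1}.
\]
By Lemma~\ref{lem:dilate} and~\eqref{eq:last} we have $v=ge_0$ with $g\in\E(\Phi,S)$. The reduction $\bar g\in\E(\Phi,\ZZ)$ of $g$ modulo $I$ fixes $e_0$, and $g\bar g^{-1}\in\E(\Phi,S,I)$. Passing back to $R$, we get $v\in\E(\Phi,R,I)\,e_0$.

The group $P_s$ fixes $e_0$. By \eqref{eq:rs} and~\eqref{eq:A} there are $x\in U_r^+$, $x'\in U_r^-$ and $l\in L_r$ with $xv=x'le_0$. The $V'$-component of this vector is $le_0$, which is unimodular. On the other hand, $xv\in M\otimes R$, so this component consists of the coordinates at $e_0,\ldots,e_d$. They form a column $q(a+cby)$ with $q$ unitriangular and $c\in I^{d+1}$. Hence $a+(cy)b$ is unimodular.
\end{proof}

\subsection{Stable rank $d+1$}
Let $X$ be a sphere and $I=R=C(X)$. By Vaserstein's theorem~\cite[Theorem~7]{Va71}, $\sr(R)=\lfloor\dim X/2\rfloor+1$. In this subsection $\bG$ and its subgroups stand for their groups of complex points, so $\G(\Phi,R)$ is the group of continuous maps $X\to\bG$.

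It is well known that $\E(\Phi,R)$ consists of the null-homotopic maps. Indeed, a product of root elements is contracted by scaling their parameters. Conversely, by subdividing a homotopy one writes a null-homotopic map as a product of maps with values near $1$. Such a map takes values in the big cell of $\bG$, so it is a product of root elements and of elements $h_{\alpha_i}(\varepsilon)$, $\varepsilon\in R^*$. The same applies to the subsystems $\Delta_r$ and $\Delta_s$.

Let $\mathbf B^\pm$ be the standard opposite Borel subgroups, and let $\bP_r^-\supseteq\mathbf B^-$ be the parabolic subgroup opposite to $\bP_r$. Put
\[
F=\bG/\bP_s,\qquad Y=\bP_r\bP_s/\bP_s\subseteq F,\qquad\Omega=\bP_r^-\bP_s\subseteq\bG .
\]

\begin{lemma}\label{lem:cells}
The group $H_{2d+2}(F,Y;\ZZ)$ is nonzero and free abelian, and the Hurewicz map from $\pi_{2d+2}(F,Y)$ to it is bijective. The set $\Omega$ is open, and its complement is a finite union of submanifolds of real codimension at least $2d+2$.
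\end{lemma}
\begin{proof}
Let $w$ run over the shortest representatives of the cosets $W(\Phi)/W(\Delta_s)$ in the Weyl group. The cell $\mathbf B^+w\bP_s/\bP_s$ has complex dimension equal to the length of $w$, and $\mathbf B^-w\bP_s$ has the same complex codimension. The unions of these sets over $w\in W(\Delta_r)$ are $Y$ and the open double coset $\Omega$, respectively.

Every reduced word of $w\ne1$ ends with $\sigma_{\alpha_s}$. So the nodes occurring in it form a connected set containing $s$. If $w\notin W(\Delta_r)$, this set also contains $r$, and the length of $w$ is at least $d+1$. Length $d+1$ is attained by $\sigma_{\beta_d}\cdots\sigma_{\beta_0}$. This proves the claim about $\Omega$. As all cells have even real dimension, it also shows that $H_*(F,Y;\ZZ)$ is free and that its first nonzero degree is $2d+2$. Both $F$ and $Y$ are flag varieties, hence simply connected, and the relative Hurewicz theorem applies.
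\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(2)]
\textsc{Case $X=S^{2d+1}$.} Let $D$ be the disc bounded by $X$. Choose a map $\chi\colon(D,X)\to(F,Y)$ with nonzero class in $H_{2d+2}(F,Y;\ZZ)$ and lift it to $f\colon D\to\bG$. Then $g=f|_X$ belongs to $\E(\Phi,R)$. Suppose that \eqref{eq:rs} holds, and write
\[
g=puq,\qquad p\in\EP_r(R,R),\quad u\in\U(\Sigma_r^-\cap\Sigma_s^-,R),\quad q\in\EP_s(R,R).
\]
For every $x\in X$ the point $u(x)\bP_s=p(x)^{-1}\chi(x)$ lies in $Y$. The central torus of the Levi subgroup of $\bP_r$ fixes $Y$ pointwise. Since $\U(\Sigma_s^-,\CC)$ embeds in $F$, this torus centralizes $u(x)$. It acts nontrivially on every root subgroup from $\Sigma_r^-$, so $u(x)=1$.

Thus $g=pq$. Scaling parameters extends $p$ and $q$ to maps of $D$ into $\bP_r$ and $\bP_s$. So $g$ extends to a map $f'\colon D\to\bP_r\bP_s$. Gluing $f$ and $f'$ along $X$, we get an element of $\pi_{2d+2}(\bG)$ whose image in $H_{2d+2}(F,Y;\ZZ)$ is the class of $\chi$. This class has infinite order. But the even homotopy groups of a connected Lie group are finite by Serre's theorem~\cite{Se}, a contradiction.

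\textsc{Case $X=S^{2d}$.} By Lemma~\ref{lem:nodes} it suffices to prove~\eqref{eq:rs} for every irreducible $\Phi$ and all $r,s$ with $\dist(r,s)\ge d$. For such a pair the complement of $\Omega$ has real codimension at least $2d+2$ by Lemma~\ref{lem:cells}.

Let $g\in\E(\Phi,R)$ and let $f\colon X\times[0,1]\to\bG$ be a homotopy from $1$ to $g$. Its source has dimension $2d+1$. By transversality $f$ can be uniformly approximated by maps $f'$ that take values in $\Omega$ and equal $1$ on $X\times\{0\}$. If $f'$ is close enough to $f$, then $f'f^{-1}$ takes values in the open cell $\bP_r^-\cdot\U(\Sigma_r^+,\CC)$. Let $u$ be its second component. Then $uf$ takes values in $\Omega$ and equals $1$ on $X\times\{0\}$.

Put $Q=\U(\Sigma_r^-,\CC)\G(\Delta_r,\CC)$ and $Q'=\G(\Delta_s,\CC)\U(\Sigma_s^+,\CC)$. Each $h_{\alpha_i}(\CC^*)$ lies in $Q$ or in $Q'$, so $\Omega=QQ'$. The Lie group $Q\times Q'$ thus acts transitively on $\Omega$, and the multiplication map $Q\times Q'\to\Omega$ is a fibre bundle. Lift the homotopy $uf$, starting from $(1,1)$. At time $1$ this expresses $u(\cdot,1)\,g$ as a product of null-homotopic maps into $Q$ and $Q'$. Their Levi components are null-homotopic, hence elementary. Therefore $g\in\varphi(U_r^+U_r^-L_rP_s)=\varphi(A_{rs})$.
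\end{proof}

\section{Application to prestabilization}
Let $\G(\Phi,R,I)$ be the principal congruence subgroup of level $I$, and let $\K_1(\Phi,R,I)$ be the pointed set $\G(\Phi,R,I)/\E(\Phi,R,I)$. The following theorem is deduced from Theorem~\ref{thm:main} in the same way as in the absolute case (cf.~\cite[Theorem~3.1]{St78}, \cite[\S3]{Si13}).

\begin{thm}\label{thm:K1}
Let $\Phi$ be irreducible and let $r,s$ be nodes with $\sr(I)\le\dist(r,s)$. Then
\[
\E(\Phi,R,I)\cap\G(\Delta_s,R)=\big(\E(\Delta_r,R,I)\cap\G(\Delta_{r,s},R)\big)\cdot\E(\Delta_s,R,I).
\]
Thus the kernel of $\K_1(\Delta_{r,s},R,I)\to\K_1(\Delta_r,R,I)$ maps onto the kernel of $\K_1(\Delta_s,R,I)\to\K_1(\Phi,R,I)$.
\end{thm}
\begin{proof}
Only the inclusion $\subseteq$ needs proof. Define $V$, $e_0$ and $V'$ as in section~\ref{sec:conv}; this requires no assumption on root lengths. Let $g\in\St(\Phi,R,I)$ satisfy $\varphi(g)\in\G(\Delta_s,R)$. By Theorem~\ref{thm:main} we have $g=ulvp$ with $u\in U_r^+$, $l\in L_r$, $v\in U_r^-$ and $p\in P_s$. Since $g$, $u$ and $p$ fix $e_0$, the vector $ve_0=l^{-1}e_0$ lies in $V'\otimes R$. Hence $ve_0=e_0$ and $v\in\U(\Sigma_r^-\cap\Delta_s,I)\subseteq P_s$.

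It follows that $g\in L_rP_s$. So $g=l'u'm$ with $l'\in L_r$, $u'\in\U(\Sigma_r^+\cap\Sigma_s^+,I)$ and $m\in L_s$. The element $l'u'=gm^{-1}$ fixes the lowest weight vector of the Weyl module with lowest weight $-\varpi_s$. The same argument with opposite signs gives $u'\in\U(\Sigma_r^+\cap\Delta_s,I)$, whence $u'=1$. Therefore $g=l'm$, and $\varphi(l')\in\G(\Delta_r,R)\cap\G(\Delta_s,R)=\G(\Delta_{r,s},R)$.
\end{proof}

\end{document}
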